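\documentclass{tac}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}

\address{}
\title{An elementary proof of Weber's Quillen equivalence for $\Sigma$-free operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}
\keywords{operads; polynomial monads; Quillen equivalences}
\amsclass{18C15; 18M60; 18N40}

\newtheorem{thm}{\bf Theorem}
\newtheorem{prop}{\bf Proposition}
\newtheorem{lem}{\bf Lemma}
\newtheoremrm{defn}{\bf Definition}
\newtheoremrm{constn}{\bf Construction}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PolyMnd}{\mathbf{PolyMnd}_{\Cat}}
\newcommand{\Algs}[1]{{#1}\textnormal{-Alg}_{\textnormal{s}}}

\begin{document}

\maketitle

\begin{abstract}
Weber identified coloured operads with certain polynomial monads in $\Cat$. He went on to prove that for a $\Sigma$-free operad, the strict algebras of the resulting 2-monad are Quillen equivalent to the ordinary $\Cat$-valued algebras of the operad. We give an elementary proof of this equivalence, which uses no 2-dimensional colimits, pseudo morphisms or rectification theorems. Any algebra is covered by one containing a free subalgebra with the same objects, and to rectify the cover one just collapses that subalgebra. The argument also shows that $\Sigma$-freeness is necessary. A short proof of the polynomial characterisation of operads is included.
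\end{abstract}

\section{Introduction}
\label{sec:intro}

By an operad we mean a coloured symmetric operad of sets. An operad $T$ with set of colours $I$ gives rise to two 2-monads on $\Cat/I$. The classical one, $T/\Sigma$, has as its strict algebras the algebras of the operad in $\Cat$. The other is due to Weber \cite{Weber-Operads}, and like him we call it $T$. It comes from his characterisation of operads as polynomial monads, and its strict algebras are equivariant only up to coherent isomorphism. For the terminal operad, the two kinds of algebra are commutative monoids in $\Cat$ and symmetric strict monoidal categories respectively.

The inclusion $\overline{q}_T : \Algs{T/\Sigma} \to \Algs T$ has a left adjoint $C_T$, and both categories carry the model structures of Lack \cite{Lack-Homotopy}. The theorem in which \cite{Weber-Operads} culminates says that $C_T \dashv \overline{q}_T$ is a Quillen equivalence whenever $T$ is $\Sigma$-free. The purpose of this article is to give a short and elementary proof of it, which we do in Theorem \ref{thm:main}.

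What has to be shown is that the unit $r_X : X \to C_TX$ is an equivalence for cofibrant $X$. In \cite{Weber-Operads} this is done first for free algebras. That step uses the fact that $T \to T/\Sigma$ is a morphism of polynomial monads, which rests on a study of coidentifiers of polynomials. To pass to the general case, Weber presents $r_X$ as a reflexive coidentifier, and a cofibrant replacement of $X$ as the isocodescent object of its bar construction. He then appeals to the siftedness of these colimits, to the identification of cofibrant with flexible algebras, and to a theorem of Bourke and Garner \cite{BourkeGarner} on the invariance of flexible colimits.

General theory offers two other routes. One can view strict $T$-algebras as algebras for the product of $T$ with the Barratt--Eccles operad, and invoke the rectification theorems of \cite{BergerMoerdijk, PavlovScholbach}, which depend on an analysis of cell attachments of algebras. Alternatively one can use a criterion from \cite{Lack-Homotopy} to reduce to a biequivalence between 2-categories of algebras and pseudo morphisms, and then transport and strictify pseudo algebras as in \cite{Power}.

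Our proof needs none of these results, and has three steps. Write $X_0$ for the discrete category of objects of a strict $T$-algebra $X$.
\begin{itemize}
\item Factor $TX_0 \to X$ as an identity-on-objects functor $TX_0 \to A$ followed by a fully faithful functor $A \to X$. Then $A \to X$ is a trivial fibration of algebras (Lemma \ref{lem:cover}).
\item When $T$ is $\Sigma$-free, $TX_0$ is merely an equivalence relation on the objects of $A$. Collapsing it gives an equivalence of categories, and this equivalence is $r_A$ (Proposition \ref{prop:unit}).
\item If $X$ is cofibrant then it is a retract of $A$, and so $r_X$ is a retract of $r_A$.
\end{itemize}

The first step is Power's factorisation \cite{Power}, restricted to $TX_0$. It is applied to operads by Gould \cite{Gould}, and Lemma \ref{lem:cover} is a case of the lifting of factorisations in Section 2 of \cite{BourkeGarner}, where the link between cofibrancy and freeness at the level of objects is worked out in general. Treating a family of uniquely isomorphic objects as one object is the idea behind the cliques of Joyal and Street \cite{JoyalStreet}. Lack's Quillen equivalence between bicategories and 2-categories \cite{Lack-Bicat} is an earlier result of the same kind. What we add is the observation that on $A$ the left adjoint can be computed by hand, so that no resolution by free algebras is required.

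So that the whole path from an operad to the Quillen equivalence is proved here, we begin in Section \ref{sec:poly} with the other principal theorem of \cite{Weber-Operads}, the characterisation of operads as polynomial monads. The saving there is more modest. The dictionary is Weber's, but we use it in the form of the generalised multicategories of Burroni and Leinster \cite{Burroni, Leinster}, whose relation to polynomial monads is explained by Gambino and Kock \cite{GambinoKock}. Every equation then needs checking on objects only, which disposes of the verifications that \cite{Weber-Operads} leaves to the reader. Section \ref{sec:algebras} describes the two kinds of algebra, and Section \ref{sec:Quillen} contains the proof outlined above. These two sections need only the operadic notation of Section \ref{sec:poly}. No result of \cite{Weber-Operads} is assumed anywhere.

\emph{Conventions and background}. Sets are regarded as discrete categories, and an object $X$ of $\Cat/I$ as a family of categories $(X_i)_{i \in I}$. A functor \emph{kills} an arrow when it sends it to an identity. A category is \emph{thin} when any two parallel arrows in it are equal. We take from \cite{Weber-Polynomials} the bicategory of polynomials in $\Cat$ and its interpretation by polynomial functors, and from \cite{BKP, Lack-Homotopy} the existence of $C_T$ and of the model structures. Like \cite{Weber-Operads}, we use the axiom of choice.

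\section{Polynomial monads over $\Sm$}
\label{sec:poly}

The goal of this section is Theorem \ref{thm:characterisation}, which identifies operads with certain polynomial monads. We first fix notation for both notions, and then in Lemma \ref{lem:dictionary} spell out the polynomials which occur.

A \emph{collection} has a set $I$ of colours, and a set of operations $\alpha : (i_j)_{1 \leq j \leq n} \to i$, each with an arity $n$, a source sequence and a target. The symmetric group $\Sigma_n$ acts from the right on the operations of arity $n$, with $\alpha\rho : (i_{\rho j})_j \to i$. An \emph{operad} is a collection with units $1_i : (i) \to i$ and composites $\alpha(\beta_j)_j$. Such a composite is defined when the targets of the $\beta_j$ make up the source of $\alpha$. It has the target of $\alpha$, and its source is the concatenation of the sources of the $\beta_j$. The axioms are
\begin{gather}
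1_i(\alpha) = \alpha = \alpha(1_{i_j})_j, \qquad
\alpha\big(\beta_j(\gamma_{jk})_k\big)_j = \big(\alpha(\beta_j)_j\big)(\gamma_{jk})_{jk}, \label{eq:monoid} \\
(\alpha\rho)(\beta_{\rho j}\rho_j)_j = \big(\alpha(\beta_j)_j\big)\big(\rho(\rho_j)_j\big), \label{eq:equivariance}
\end{gather}
where the permutation $\rho(\rho_j)_j$ sends place $k$ of block $j$ to place $\rho_jk$ of block $\rho j$. Morphisms of operads are maps of colours and of operations preserving all of this structure. An operad is \emph{$\Sigma$-free} when $\alpha\rho = \alpha$ implies $\rho = 1$.

A \emph{polynomial} $P$ on a category $I$ is a diagram like the top row of
\begin{equation}\label{eq:over-S}
\vcenter{\xymatrix{
I \ar[d] & E \ar[l]_-{s} \ar[r]^-{p} \ar[d] \ar@{}[dr]|{\mathrm{pb}} & B \ar[r]^-{t} \ar[d]^{b} & I \ar[d] \\
1 & \PP_* \ar[l] \ar[r] & \PP \ar[r] & 1}}
\end{equation}
with $p$ exponentiable. It acts on $\Cat/I$ by $PX = \Sigma_t\Pi_p\Delta_sX$. Here $\Delta$ denotes pullback, and $\Sigma$ and $\Pi$ denote its left and right adjoints. A morphism of polynomials is a commutative diagram of the shape (\ref{eq:over-S}) whose middle square is a pullback. Polynomials on $I$ can be composed \cite{Weber-Polynomials}, and monoids for this composition are \emph{polynomial monads}. As $I$ varies they form a category $\PolyMnd$, whose arrows are the morphisms compatible with units and multiplications.

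The bottom row of (\ref{eq:over-S}) is the polynomial monad $\Sm$. In it $\PP$ is the groupoid of natural numbers and permutations, and $\PP_*$ has objects $(n,j)$ for $1 \leq j \leq n$ and arrows $\rho : (n,j) \to (n,\rho j)$. The multiplication of $\Sm$ sends $(n,(m_j)_j)$ to $\sum_j m_j$, numbering the pairs $(j,k)$ with $1 \leq k \leq m_j$ lexicographically. Since $\Sm$ is a monad, the polynomials on $I$ over $\Sm$ form a monoidal category. Its monoids are the objects of $\PolyMnd/\Sm$ which live on $I$.

\begin{lem}\label{lem:dictionary}
Polynomials over $\Sm$ on discrete categories admit the following description.
\begin{enumerate}
\item To give $P$ as in (\ref{eq:over-S}) is to give $b : B \to \PP$, and for each $\beta \in B$ a source $(i_j)_{1 \leq j \leq b\beta}$ and a target $i$, such that the domain of any arrow into $\beta$ over $\rho$ has source $(i_{\rho j})_j$ and target $i$.\label{case:objects}
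\item To give a morphism $P \to P'$ over $\Sm$ is to give a function $f : I \to I'$, and a functor $F : B \to B'$ over $\PP$ which acts as $f$ on sources and targets.\label{case:morphisms}
\item An object of $PX$ is a pair $(\alpha,(x_j)_j)$, where $\alpha \in B$ has source $(i_j)_j$ and $x_j \in X_{i_j}$. An arrow $(\alpha,(x_j)_j) \to (\beta,(y_j)_j)$ consists of $\phi : \alpha \to \beta$ and arrows $\gamma_j : x_j \to y_{(b\phi)j}$.\label{case:functor}
\item The identity polynomial corresponds to $B = I$, with $i : (i) \to i$. The composite $P \circ P'$ corresponds to the category $PB'$. In it $(\alpha,(\beta_j)_j)$ has the target of $\alpha$ and the concatenated sources of the $\beta_j$, and $(\phi,(\psi_j)_j)$ lies over $(b\phi)(b'\psi_j)_j$. On objects, horizontal composites of morphisms act entrywise, and the unit and associativity constraints are
\begin{gather*}
(i,(\alpha)) \leftrightarrow \alpha \leftrightarrow (\alpha,(i_j)_j), \\
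(\alpha,(\beta_j,(\gamma_{jk})_k)_j) \leftrightarrow ((\alpha,(\beta_j)_j),(\gamma_{jk})_{jk}).
\end{gather*}\label{case:composite}
\end{enumerate}
\end{lem}
\begin{proof}
As a pullback, $E$ has objects $(\alpha,j)$ for $1 \leq j \leq b\alpha$, and arrows $\phi : (\alpha,j) \to (\beta,(b\phi)j)$. Thus $p$ is a discrete fibration, and so is exponentiable. Since $I$ is discrete, $s$ and $t$ are just functions on objects which are constant along arrows, whence (\ref{case:objects}). In (\ref{case:morphisms}) the component $E \to E'$ is forced to be the pullback $(\alpha,j) \mapsto (F\alpha,j)$ of $F$.

By the adjunction $\Delta_p \dashv \Pi_p$, a lift of a functor $D \to B$ to $PX$ is a functor $D \times_B E \to X$ over $I$. If $D$ is the free object, arrow or composable pair, then $D \times_B E$ is a sum of copies of $D$, one for each $j$. This gives (\ref{case:functor}), with entrywise composition.

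By the definition of composition, the middle map of $P \circ P'$ has codomain $PB'$, and its fibre over $(\alpha,(\beta_j)_j)$ consists of the pairs $(j,k)$ with $1 \leq k \leq b'\beta_j$. The multiplication of $\Sm$ orders these lexicographically, which gives the sources and permutations in (\ref{case:composite}). Horizontal composites and constraints are induced by the universal properties of $\Delta$ and $\Pi$. They therefore commute with the projections to the entries $\alpha$, $\beta_j$ and $\gamma_{jk}$, as the last sentence asserts.
\end{proof}

\begin{thm}\label{thm:characterisation}
\textnormal{(Weber)} The category of operads is equivalent to the full subcategory of $\PolyMnd/\Sm$ on those objects (\ref{eq:over-S}) in which $I$ is discrete and $b$ is a discrete fibration.
\end{thm}
\begin{proof}
A discrete fibration $B \to \PP$ amounts to a right $\Sigma_n$-set for each $n$, the arrows of $B$ being the $\rho : \alpha\rho \to \alpha$. So by Lemma \ref{lem:dictionary}(\ref{case:objects}), the polynomials $P$ in question amount to collections. From the form of the arrows of $B$, for any $d : D \to \PP$ we have:
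\begin{itemize}
\item[$(*)$] A functor $F : D \to B$ over $\PP$ is the same thing as an arity-preserving function on objects such that $Fx = (Fy)(d\phi)$ for all $\phi : x \to y$ in $D$.
\end{itemize}
With Lemma \ref{lem:dictionary}(\ref{case:morphisms}) this describes all morphisms into $P$ over $\Sm$. In particular, two of them with the same map of colours are equal as soon as they agree on the objects of $D$.

Taking $D = I$, a morphism $u : 1_I \to P$ is a choice of operations $1_i : (i) \to i$. Taking $D = PB$, whose arrows are the
\[ (\rho,(\rho_j)_j) : (\alpha\rho,(\beta_{\rho j}\rho_j)_j) \longrightarrow (\alpha,(\beta_j)_j), \]
a morphism $m : P \circ P \to P$ is a choice of composites $\alpha(\beta_j)_j$ which have the correct sources and targets and satisfy (\ref{eq:equivariance}). The monad axioms for $(u,m)$ are equations between morphisms into $P$ over $\Sm$, so they hold iff they hold on objects. By Lemma \ref{lem:dictionary}(\ref{case:composite}), on objects they are the equations (\ref{eq:monoid}). Hence monad structures on $P$ over $\Sm$ are exactly operad structures on the collection.

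Finally let $P$ and $P'$ correspond to operads. By $(*)$, a morphism $(f,F) : P \to P'$ over $\Sm$ is a map of colours and operations which preserves sources, targets and the actions. Its compatibility with the monad structures consists of two equations between morphisms into $P'$ over $\Sm$. On objects these read $F1_i = 1_{fi}$ and $F(\alpha(\beta_j)_j) = (F\alpha)(F\beta_j)_j$.
\end{proof}

\section{Strict and commutative algebras}
\label{sec:algebras}

From now on $T$ is an operad with set of colours $I$. In this section we record the explicit form of its 2-monad, locate the algebras of $T/\Sigma$ among the strict $T$-algebras, and establish in Lemma \ref{lem:free} the two properties of free algebras that we need.

By Lemma \ref{lem:dictionary}, the polynomial monad corresponding to $T$ acts on $\Cat/I$ as follows. An object of $TX$ is a pair $(\alpha,(x_j)_j)$ with $\alpha : (i_j)_j \to i$ and $x_j \in X_{i_j}$, and it lies over $i$. An arrow
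\[ (\rho,(\gamma_j)_j) : (\alpha,(x_j)_j) \longrightarrow (\beta,(y_j)_j) \]
consists of a permutation $\rho$ with $\alpha = \beta\rho$, and \emph{labels} $\gamma_j : x_j \to y_{\rho j}$. For $f : X \to Y$, the functor $Tf$ applies $f$ to the $x_j$ and the $\gamma_j$. The unit $\eta$ and multiplication $\mu$ are given by the units and composites of the operad. We write $a_X : TX \to X$ for the action of a strict algebra $X$, and $\Algs T$ for the category of strict algebras and strict morphisms. The following terminology is that of \cite{Weber-Operads}.

\begin{defn}\label{defn:commutative}
An arrow of $TX$ is \emph{permutative} when its labels are all identities. A strict $T$-algebra $X$ is \emph{commutative} when $a_X$ kills every permutative arrow.
\end{defn}

Each arrow $(\rho,(\gamma_j)_j)$ is the composite of $(1,(\gamma_j)_j)$ with a permutative arrow. So a functor $a$ out of $TX$ which kills the permutative arrows is determined by its restrictions $a_{\alpha}$ to the products $\prod_j X_{i_j}$, through the formula $a(\rho,(\gamma_j)_j) = a_{\alpha}(\gamma_j)_j$. This formula defines such a functor iff the $a_{\alpha}$ are equivariant, meaning that $a_{\beta\rho}(\delta_{\rho j})_j = a_{\beta}(\delta_j)_j$. By the same formula, the algebra axioms for such an $a : TX \to X$ become
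\[ a_{1_i} = 1, \qquad a_{\alpha(\beta_j)_j} = a_{\alpha} \circ \textstyle\prod_j a_{\beta_j}, \]
and strict morphisms become functors commuting with the $a_{\alpha}$.

Thus the commutative algebras form a full subcategory of $\Algs T$ which is just the category of algebras of the operad in $(\Cat,\times)$. This is $\Algs{T/\Sigma}$, and $\overline{q}_T$ is its inclusion. Moreover $(T/\Sigma)X$ is classically defined as the universal recipient of an equivariant family $(a_{\alpha})_{\alpha}$. So $TX \to (T/\Sigma)X$ is the universal functor killing the permutative arrows, which is how $T/\Sigma$ is introduced in \cite{Weber-Operads}.

\begin{lem}\label{lem:free}
Let $Z \in \Cat/I$ be discrete.
\begin{enumerate}
\item If $T$ is $\Sigma$-free, then $TZ$ is a thin groupoid.\label{case:thin}
\item A strict morphism $h$ from the free algebra $TZ$ to a commutative algebra $W$ kills every arrow.\label{case:kills}
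\end{enumerate}
\end{lem}
\begin{proof}
Every arrow of $TZ$ is permutative. Hence it is invertible, and is determined by its endpoints and a permutation $\rho$ with $\alpha = \beta\rho$. When $T$ is $\Sigma$-free there is at most one such $\rho$, which gives (\ref{case:thin}). For (\ref{case:kills}), we have $h = a_W\,T(h\eta_Z)$, and $T(h\eta_Z)$ preserves permutative arrows.
\end{proof}

\section{The Quillen equivalence}
\label{sec:Quillen}

We now carry out the three steps of the introduction, to arrive at Theorem \ref{thm:main}. The setting is as follows. Call a functor a \emph{surjective equivalence} when it is fully faithful and surjective on objects. The 2-monads $T$ and $T/\Sigma$ are finitary, and $\Cat/I$ is locally finitely presentable. Hence $\overline{q}_T$ has a left adjoint $C_T$ \cite{BKP}, whose unit we write as $r_X : X \to C_TX$. By \cite{Lack-Homotopy}, each of $\Algs T$ and $\Algs{T/\Sigma}$ has a model structure in which a morphism is a weak equivalence or a fibration iff its underlying functors are equivalences or isofibrations respectively. So all objects are fibrant, and the trivial fibrations are the strict morphisms which are surjective equivalences.

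We need two elementary facts about categories.

\begin{lem}\label{lem:collapse}
Let $A \in \Cat/I$.
\begin{enumerate}
\item A surjective equivalence $g : A \to Y$ has a pseudo-inverse section. Any $h : A \to W$ which kills the arrows killed by $g$ factors uniquely through $g$.\label{case:descent}
\item If $G \subseteq A$ is a thin subgroupoid containing all the objects, then there is a surjective equivalence $g : A \to Y$ which kills precisely the arrows of $G$.\label{case:collapse}
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{case:descent}): Since $g$ is fully faithful, a section of its object map extends to a section $\sigma$ of $g$, and there is a unique natural isomorphism $\theta : 1_A \to \sigma g$ with $g\theta$ an identity. Then $h\theta$ is an identity, and so $h = (h\sigma)g$. The factorisation is unique because $g$ is a split epimorphism.

(\ref{case:collapse}): Choose one object in each component of $G$, and let $Y$ be the full subcategory of $A$ on the chosen objects. For $x \in A$, let $\theta_x : x \to gx$ be the unique arrow of $G$ from $x$ to a chosen object. For $\phi : x \to y$ put $g\phi = \theta_y\phi\theta_x^{-1}$. Then $g$ is a surjective equivalence. It kills $\phi$ iff $gx = gy$ and $\phi = \theta_y^{-1}\theta_x$, that is, iff $\phi$ is in $G$.
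\end{proof}

Being a 2-functor, $T$ preserves pseudo-inverse sections, and so it preserves surjective equivalences.

\begin{constn}\label{constn:cover}
Let $X$ be a strict $T$-algebra and $X_0$ its discrete subcategory of objects. Restricting $a_X$ gives a strict morphism $\varepsilon : TX_0 \to X$. Let $A$ be the category with the objects of $TX_0$ and with homs $A(u,v) = X(\varepsilon u,\varepsilon v)$. Then $\varepsilon$ factors as
\[ TX_0 \xrightarrow{\ k\ } A \xrightarrow{\ e\ } X, \]
where $k$ is the identity on objects and $e$ is fully faithful.
\end{constn}

\begin{lem}\label{lem:cover}
There is a strict $T$-algebra structure on $A$ for which $k$ is a strict morphism and $e$ is a trivial fibration.
\end{lem}
\begin{proof}
The objects of $TA$ are those of $T^2X_0$, and on them we define $a_A$ to be $\mu$. Since $\varepsilon$ is a strict morphism, the equation $e\,a_A = a_X\,Te$ holds on objects. As $e$ is fully faithful, this equation then defines $a_A$ on arrows. The equations
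\[ a_A\,\eta = 1, \qquad a_A\,Ta_A = a_A\,\mu, \qquad a_A\,Tk = k\,\mu \]
hold on objects, because $TX_0$ is an algebra. They hold after composing with $e$, because $X$ is an algebra and $\varepsilon$ is strict. Since $e$ is faithful, they hold. Finally $e$ is surjective on objects, because $\varepsilon\eta x = x$.
\end{proof}

\begin{prop}\label{prop:unit}
If $T$ is $\Sigma$-free and $A$ is as in Lemma \ref{lem:cover}, then $r_A$ is a surjective equivalence.
\end{prop}
\begin{proof}
By Lemma \ref{lem:free}(\ref{case:thin}), $G = TX_0$ is a thin groupoid. So $k$ is faithful, and exhibits $G$ as a subalgebra of $A$ containing all the objects. Let $g : A \to Y$ be the surjective equivalence of Lemma \ref{lem:collapse}(\ref{case:collapse}), and let $\sigma$ be a section of it. We show that $g$ has the universal property of $r_A$.

Since $G$ is a subalgebra, $g\,a_A$ kills every arrow of $TA$ whose labels lie in $G$. These include the arrows killed by $Tg$, and also the permutative arrows. By the first inclusion and Lemma \ref{lem:collapse}(\ref{case:descent}) applied to $Tg$, there is a unique $a_Y$ making
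\[ \xymatrix{ TA \ar[r]^{Tg} \ar[d]_{a_A} & TY \ar@{.>}[d]^{a_Y} \\ A \ar[r]_{g} & Y } \]
commute. The algebra axioms pass from $a_A$ to $a_Y$ because $g$ and $T^2g$ are split epimorphisms. By the second inclusion $Y$ is commutative, since $a_Y = g\,a_A\,T\sigma$ and $T\sigma$ preserves permutative arrows.

Now let $h : A \to W$ be a strict morphism into a commutative algebra. By Lemma \ref{lem:free}(\ref{case:kills}) applied to $hk$, it kills the arrows of $G$. So by Lemma \ref{lem:collapse}(\ref{case:descent}) we have $h = h'g$ for a unique functor $h'$. This is a strict morphism, because
\[ h'\,a_Y\,Tg = h\,a_A = a_W\,Th = a_W\,Th'\,Tg \]
and $Tg$ is an epimorphism.
\end{proof}

\begin{thm}\label{thm:main}
For an operad $T$, the adjunction $C_T \dashv \overline{q}_T$ is a Quillen equivalence between the Lack model structures on $\Algs T$ and $\Algs{T/\Sigma}$ iff $T$ is $\Sigma$-free.
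\end{thm}
\begin{proof}
The inclusion $\overline{q}_T$ preserves and reflects fibrations and weak equivalences, so the adjunction is a Quillen adjunction. As all objects are fibrant, to be a Quillen equivalence means that for cofibrant $X$ and commutative $W$, a morphism $f : C_TX \to W$ is a weak equivalence iff $fr_X$ is. By 2 out of 3, this says exactly that $r_X$ is a weak equivalence for all cofibrant $X$.

Suppose that $T$ is $\Sigma$-free and $X$ is cofibrant. Then the trivial fibration $e : A \to X$ of Lemma \ref{lem:cover} has a section $l$ in $\Algs T$. By naturality,
\[ \xymatrix@C=3em{ X \ar[r]^{l} \ar[d]_{r_X} & A \ar[r]^{e} \ar[d]^{r_A} & X \ar[d]^{r_X} \\
C_TX \ar[r]_{C_Tl} & C_TA \ar[r]_{C_Te} & C_TX } \]
exhibits $r_X$ as a retract of $r_A$. So $r_X$ is a weak equivalence by Proposition \ref{prop:unit}.

Conversely suppose that the adjunction is a Quillen equivalence, and regard $I$ as the terminal object of $\Cat/I$. The free algebra $TI$ is cofibrant, since $I$ is discrete and trivial fibrations are surjective on objects. Hence $r_{TI}$ is faithful. It also kills every arrow by Lemma \ref{lem:free}(\ref{case:kills}), and so every endomorphism in $TI$ is an identity. But the endomorphisms of $(\alpha,(i_j)_j)$ are the permutations $\rho$ with $\alpha\rho = \alpha$. Thus $T$ is $\Sigma$-free.
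\end{proof}

\end{document}
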